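\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\cN}{\mathbb N}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title[Prime sumsets and Romanoff gaps]
{Many blocks outside a prime sumset and longer gaps between Romanoff numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
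\keywords{Prime numbers, additive complements, Romanoff numbers,
large gaps, sieve methods, multiplicative order}
\subjclass[2020]{Primary 11P32; Secondary 11B13, 11N36, 11R45}

\begin{document}
\begin{abstract}
We prove that the counting function of an asymptotic additive complement
$\mathcal B$ to the primes satisfies
$B(X)\ge(\frac12-o(1))\log X\log\log X$, and that this remains true if
$\mathbb P+\mathcal B$ misses up to $X^{1-\delta}$ integers below $X$.
Radomskii obtained such a bound with an unspecified small constant and
with only finitely many exceptions allowed. Our estimate comes from a
theorem on arbitrary sets $\mathcal B$: if
$H\max\{B(X),1\}\le(\frac12-\varepsilon)\log X\log\log X$, then
$[X/2,X]$ contains $X^{1-o(1)}$ blocks of $H$ consecutive integers
outside $\mathbb P+\mathcal B$. When $\mathcal B$ consists of the powers
of a fixed integer, we lengthen the blocks by an unbounded factor. In
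particular, the longest gap between numbers $p+2^n$ up to $X$ is
$\gg\log_2X\log_4X/\log_5X$, where $\log_j$ is the $j$-fold logarithm;
the previous bound was $\gg\log_2X$. A zero-free half-plane for Hecke
$L$-functions from a recent preprint of OpenAI raises this to
$\log_2X\log_3X/\log_4X$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Write $\PP$ for the set of primes and $\log_j$ for the $j$-fold iterated
logarithm. Given $\cB\subseteq\cZ_{\ge0}$, let
\[
 B(X)=\#(\cB\cap[0,X]),\qquad
 \PP+\cB=\{p+b:p\in\PP,\ b\in\cB\}.
\]
If only finitely many positive integers lie outside $\PP+\cB$, then $\cB$
is an \emph{asymptotic additive complement to the primes}.

Erd\H{o}s~\cite{Erdos54} showed that there are complements with
$B(X)\ll(\log X)^2$. How much thinner they can be is the subject of
Erd\H{o}s Problem~32~\cite{EP32}. Ruzsa~\cite{Ruzsa} proved that
$B(X)\ge(e^{\gamma}-o(1))\log X$, with $\gamma$ Euler's constant, and
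conjectured that $B(X)/\log X\to\infty$.

Radomskii~\cite{R1} recently settled this conjecture by adapting a sieve
weight from OpenAI's work on long gaps between primes~\cite{LG}. His
main theorem states that, for some small absolute constant $c_*>0$,
every $\cB$ and all large $X$, the interval $[X/2,X]$ contains a block of
\begin{equation}\label{eq:old}
 \left\lfloor c_*\frac{\log X\log_2X}{B(X)+1}\right\rfloor
\end{equation}
consecutive integers outside $\PP+\cB$. Our first result allows every
$c_*<1/2$ in \eqref{eq:old} and produces $X^{1-o(1)}$ such blocks.

\begin{theorem}[Many blocks outside a prime sumset]\label{thm:block}
There is an absolute constant $X_*$ for which the following holds. Let
$X\ge X_*$, $\cB\subseteq\cZ_{\ge0}$ and $H\in\cN$, and suppose that
\begin{equation}\label{eq:lambda}
 \lambda:=\frac{H\max\{B(X),1\}}{\log X}
 \le\frac12\log_2X-7\log_3X.
\end{equation}
Then the number of integers $N$ with
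\[
 \{N+1,\ldots,N+H\}\subseteq[X/2,X]\setminus(\PP+\cB)
\]
is at least
\[
 X\exp\bigl(-e^{2\lambda}(\log_2X)^{10}\bigr)\ge X^{1-(\log_2X)^{-4}}.
\]
\end{theorem}

Since the blocks are counted, we obtain lower bounds for $B(X)$ that
tolerate a large exceptional set.

\begin{theorem}[Complements and near-complements]\label{thm:complement}
If $\cB$ is an asymptotic additive complement to the primes, then
\begin{equation}\label{eq:lower}
 B(X)>\frac12\log X\,(\log_2X-14\log_3X)\qquad(X\ge X_0(\cB)).
\end{equation}
More generally, let $0<\theta\le1$, let $X$ be large in terms of $\theta$,
and let $\cB\subseteq\cZ_{\ge0}$. If fewer than
$X\exp\bigl(-(\log X)^\theta(\log_2X)^{-4}\bigr)$ integers of $[X/2,X]$
lie outside $\PP+\cB$, then
\begin{equation}\label{eq:lower-theta}
 B(X)>\frac12\log X\,(\theta\log_2X-14\log_3X).
\end{equation}
\end{theorem}

For arbitrary $\cB$, these theorems improve the constant and the number
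of blocks, but not the order of magnitude of \eqref{eq:old}. We do not
decide whether $B(X)=o((\log X)^2)$ is possible. A negative answer would
imply that infinitely many prime gaps have size $\gg(\log p)^2$; see
Remark~\ref{rem:cramer}. For $\cB=\{0\}$, where the problem is that of
prime gaps, longer blocks are constructed in~\cite{LG}, and a positive
proportion of gaps exceeding any fixed multiple of $\log p$ is obtained
in~\cite{PD}.

We do improve the order of magnitude in the other application considered
in~\cite{R1}. For a fixed integer $a\ge2$, let
\[
 \cR_a=\{p+a^m:p\in\PP,\ m\in\cN\},
\]
and let $G_{\cR_a}(X)$ be the largest number of consecutive integers in
$[1,X]\setminus\cR_a$. The elements of $\cR_2$ are the Romanoff numbers.
They have positive lower density~\cite{Romanoff}, although they miss an
infinite progression of odd numbers~\cite{Erdos50}. Kalmynin and Konyagin
showed that $G_{\cR_2}(X)\gg\log_2X/\log_3X$ (see the account
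in~\cite{R1}). Radomskii~\cite{R2,R1} then proved
$G_{\cR_a}(X)\gg_a\log_2X$, which is what \eqref{eq:old} gives for the
powers of $a$. We show that $G_{\cR_a}(X)/\log_2X\to\infty$.

\begin{theorem}\label{thm:romanoff}
For every fixed integer $a\ge2$ and all large $X$,
\[
 G_{\cR_a}(X)\gg_a\frac{\log_2X\,\log_4X}{\log_5X}.
\]
\end{theorem}

The size of the gain depends on the uniformity available in the
Chebotarev density theorem. Consider the following statement.
\begin{itemize}
\item[(Z)] There is $\eta\in(0,1/2]$ such that no finite-order Hecke
$L$-function of a cyclotomic field containing the twelfth roots of unity
has a zero with $\operatorname{Re}s>1-\eta$.
\end{itemize}

\begin{theorem}\label{thm:romanoff-Z}
If \textup{(Z)} holds, then for every fixed integer $a\ge2$ and all
large $X$,
\[
 G_{\cR_a}(X)\gg_a\frac{\log_2X\,\log_3X}{\log_4X}.
\]
\end{theorem}

Statement (Z), with $\eta=10^{-6}$, is Theorem~1.2 of OpenAI's
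preprint~\cite{PR}, so that result makes Theorem~\ref{thm:romanoff-Z}
unconditional. We keep the dependence visible because the proofs of
Theorems~\ref{thm:block}--\ref{thm:romanoff} use only classical results.

Theorem~\ref{thm:block} rests on a lemma that counts the integers $n$ for
which $k$ given shifts $n+s_i$ are all composite. The weight is the
square of a truncated product of divisor sums. Its coefficients, its
product cutoff and the majorant for an uncovered shift come
from~\cite{LG}, as presented in~\cite{R1}. The removal of primes dividing
differences of shifts is due to Radomskii~\cite{R2,R1}.

Two changes lead to the constant $1/2$ and to the count. First, we do not
fix a residue class modulo the product of the small primes. Instead, the
weight depends on which shifts survive those primes, and a polynomial
factor suppresses the integers with too many survivors. This lets us
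sieve up to $(\log X)^{10}$ while using only $X^{o(1)}$ of the level of
distribution. Second, each divisor sum is supported on $1$ and on large
divisors with few prime factors. Every term of the weight then involves
few shifts, the weight is at most $X^{o(1)}$, and the cutoff can be
placed at $X^{1/2-o(1)}$.

For Theorems~\ref{thm:romanoff} and~\ref{thm:romanoff-Z}, we first sieve
by primes $p$ modulo which $a$ generates a subgroup of index
$\iota_p\ge2$. By Weil's bound, this subgroup contains runs of
$\gg\log p/\log\iota_p$ consecutive residues. If such a run is placed
inside the block, then $p$ divides $N+j-a^m$ for many $j$, and for a
whole progression of exponents $m$ in each case. The primes whose index
is divisible by $q$ are detected by Kummer fields, as in Hooley's work on
Artin's conjecture~\cite{Hooley}. Their combined effect is governed by
the divergent series $\sum1/(q\log q)$.

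Section~\ref{sec:notation} contains the notation, and
Section~\ref{sec:lemma} the counting lemma. We derive
Theorem~\ref{thm:block} in Section~\ref{sec:block-proof} and the other
three theorems in Section~\ref{sec:complements}.

\section{Notation}\label{sec:notation}

We put $\cN=\{1,2,\ldots\}$. The letters $p,p'$ denote primes, $(m,n)$ is
a greatest common divisor, $\varphi$ is Euler's function, and $\omega(n)$
is the number of distinct prime factors of $n$. The indicator of an event
$\mathcal E$ is $\ind_{\mathcal E}$. An empty product equals $1$.

Throughout, $x$ is a large real number and $\ell=\log x$. In the
applications $x=\log X$, so that $\ell=\log_2X$. The symbols $O$, $\ll$,
$\gg$, $\asymp$ and $o$ have their usual meanings, with $x\to\infty$. In
Sections~\ref{sec:lemma} and~\ref{sec:block-proof}, all implied constants
and all lower bounds required of $x$ are absolute. In the proofs about
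$\cR_a$ they may depend on $a$, and on $\eta$ when (Z) is assumed.

\section{A counting lemma for large shifts}\label{sec:lemma}

\begin{lemma}\label{lem:translate}
Let $x$ be sufficiently large and let $0<\lambda\le\ell/2-7\log\ell$. Let
$Q\ge1$ be squarefree with no prime factor exceeding $\sqrt x$. Let
$s_1,\ldots,s_k$ be distinct integers with
\[
 |s_i|\le e^x,\qquad 1\le k\le\lambda x\,\frac{\varphi(Q)}Q.
\]
Then each residue class $r\bmod Q$ contains at least
\[
 \frac{e^x}{Q}\exp\bigl(-e^{2\lambda}\ell^{10}\bigr)
\]
integers $n\in[e^x/2,3e^x/4]$ for which $|n+s_1|,\ldots,|n+s_k|$ are all
composite.
\end{lemma}

We shall construct a periodic function $F$ which can be positive only
when every $n+s_i$ has a small prime factor. We bound its mean from
below, transfer this bound to the interval, and divide by an upper bound
for $F$. Set
\begin{equation}\label{eq:parameters}
 \begin{gathered}
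 U=e^{2\lambda}\ell^5,\qquad h=\lceil U\ell^4\rceil,\qquad z=x^{10},\\
 y_0=e^{x/U},\qquad y=e^{x/\ell^4},\qquad D=e^{x/2-x/\ell}.
 \end{gathered}
\end{equation}
The hypotheses give
\begin{equation}\label{eq:sizes}
 k\le\frac{x\ell}2,\qquad \ell^5\le U\le\frac{x}{\ell^9},\qquad
 z<e^{\ell^9}\le y_0<y,\qquad
 \frac{\log y}{\log y_0}=e^{2\lambda}\ell.
\end{equation}
With $\Delta=\prod_{i<j}|s_i-s_j|$, put
\[
 P_0=\prod_{\substack{p\le z\\p\nmid Q}}p,\qquad
 P_*=\prod_{\substack{z<p\le y\\p\nmid\Delta}}p,\qquad
 V=\prod_{p\le z}\Bigl(1-\frac1p\Bigr),\qquad
 V_0=\frac{\varphi(P_0)}{P_0}=\frac{VQ}{\varphi(Q)}.
\]
All primes in $(\sqrt x,z]$ divide $P_0$, so Mertens' theorem shows that
\begin{equation}\label{eq:V}
 V\asymp\frac1\ell,\qquad V\le V_0\le\frac1{10},\qquad
 kV_0\le\lambda xV.
\end{equation}

\subsection{Sifted integers and divisor sums}

We use Brun's pure sieve in the following form.

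\begin{lemma}[Brun's sieve]\label{lem:brun}
Let $P$ be a product of distinct primes not exceeding $z$, and let
$\kappa\ge1$. For each $p\mid P$, let $\Omega_p$ consist of at most
$\kappa$ classes modulo $p$. Let $t\ge\kappa\ell/2$ be an integer, and let
$q\ge1$ be coprime to $P$. In any interval of length $T$, the number of
integers in a given class modulo $q$ that avoid all the $\Omega_p$ is
\[
 \frac Tq\Biggl(\prod_{p\mid P}\Bigl(1-\frac{|\Omega_p|}p\Bigr)
 +O(e^{-t})\Biggr)+O(z^{2t}).
\]
\end{lemma}

\begin{proof}
Let $N_j(n)$ be the number of $j$-element subsets of
$\{p\mid P:n\bmod p\in\Omega_p\}$, and let $\overline N_j$ be its mean
over a period. By the Bonferroni inequalities, the indicator that $n$
avoids all the $\Omega_p$ differs from $\sum_{j<t}(-1)^jN_j(n)$ by at most
$N_t(n)$. Averaging over a period shows that
$\sum_{j<t}(-1)^j\overline N_j$ differs from the product in the statement
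by at most $\overline N_t$.

The function $N_j$ is a sum of at most $z^{2j}$ indicators of residue
classes with moduli dividing $P$. Its sum over the given progression is
therefore $T\overline N_j/q+O(z^{2j})$. Finally,
$\sum_p|\Omega_p|/p\le2\kappa\log\ell\le t/e^2$, so
$\overline N_t\le(t/e^2)^t/t!\le e^{-t}$.
\end{proof}

For $d\mid P_*$, put $g(d)=\prod_{p\mid d}(p-k)^{-1}$. Define
\[
 \begin{gathered}
 \cD=\{d\mid P_*:y_0<d\le y,\ \omega(d)\le5\ell\},\\
 \Lambda=\sum_{d\in\cD}\frac{g(d)}{\log d},\qquad
 \Pi=\sum_{d\mid P_*}g(d)=\prod_{p\mid P_*}(1+g(p)).
 \end{gathered}
\]

\begin{lemma}[Divisor sums]\label{lem:divisor}
We have $\Pi\le x$ and $\Lambda\ge V(2\lambda+\frac12\log\ell)$.
\end{lemma}

\begin{proof}
Since $g(p)=1/p+O(k/p^2)$, Mertens' theorem gives
$\Pi\ll\log y/\log z=o(x)$.

Apply Lemma~\ref{lem:brun} with $\kappa=1$ and $t=\lceil\ell^2\rceil$. For
$v\ge y_0$, it shows that $vV+O(ve^{-\ell^2})$ positive integers up to $v$
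have no prime factor $p\le z$. By partial summation and
\eqref{eq:sizes},
\[
 \sum_{\substack{y_0<d\le y\\p\mid d\,\Rightarrow\,p>z}}\frac1{d\log d}
 =V(2\lambda+\log\ell)+O(1/x).
\]
We now remove the terms with $d\notin\cD$. As
$\log\Delta\le k^2(x+1)\le x^4$, at most $x^4$ primes $p>z$ divide
$\Delta$. The terms in which $d$ is divisible by one of these primes, or
is not squarefree, contribute at most
\[
 \Biggl(\frac{x^4}z+\sum_{p>z}\frac1{p^2}\Biggr)(1+\log y)\ll x^{-5}.
\]
The squarefree $d$ with $\omega(d)>5\ell$ contribute at most
\[
 2^{-5\ell}\prod_{p\le y}\Bigl(1+\frac2p\Bigr)\ll x^{2-5\log2}\le\frac1x.
\]
The bound for $\Lambda$ follows because $g(d)\ge1/d$ and $V\asymp1/\ell$.
\end{proof}

Put
\[
 \alpha(1)=1,\qquad \alpha(d)=-\frac1{\Lambda\log d}\quad(d\in\cD).
\]
We have $\Lambda\gg1/\ell$, and $\log d\ge\ell^9$ on $\cD$. Hence
$|\alpha(d)|\le1$. The definition of $\Lambda$ also gives
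\begin{equation}\label{eq:alpha}
 \sum_{d\in\cD\cup\{1\}}\alpha(d)g(d)=0,\qquad
 \sum_{d\in\cD}\alpha(d)^2g(d)\log d=\frac1\Lambda.
\end{equation}

\subsection{The truncated weight}

Let $\sigma_i$ and $\xi_{i,p}$, for $1\le i\le k$ and $p\mid P_*$, be
variables with values in $\{0,1\}$. A function of these variables is
evaluated at an integer $n$ by substituting
\[
 \sigma_i(n)=\ind_{(n+s_i,P_0)=1},\qquad
 \xi_{i,p}(n)=\ind_{p\mid n+s_i}.
\]
For $d\mid P_*$, let
\[
 \psi_{i,d}=\prod_{p\mid d}\bigl(g(p)-(1+g(p))\xi_{i,p}\bigr).
\]
Thus $\psi_{i,p}$ is $-1$ if $\xi_{i,p}=1$, and $g(p)$ otherwise. Let
$\cD_k$ be the set of tuples $\bm d\in(\cD\cup\{1\})^k$ with
$d_1\cdots d_k\le D$. Since $\log D/\log y_0\le U/2$, such a tuple has at
most $U/2$ entries greater than $1$. Define
\[
 R=\sum_{\bm d\in\cD_k}\ \prod_{i:\,d_i>1}\sigma_i\alpha(d_i)\psi_{i,d_i},
 \qquad K=\sigma_1+\cdots+\sigma_k.
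\]
Let $R_i$ be obtained from $R$ by setting $\xi_{i,p}=0$ for all
$p\mid P_*$. Our weight is
\begin{equation}\label{eq:F}
 F=\Bigl(1-\frac Kk\Bigr)^h\Biggl(R^2-\sum_{i=1}^k\sigma_iR_i^2\Biggr).
\end{equation}
Clearly $F\le R^2$. If $n+s_i$ is coprime to $P_0P_*$, then
$\sigma_i(n)=1$ and $R_i(n)=R(n)$, so $F(n)\le0$. Therefore
\begin{equation}\label{eq:detect}
 F(n)>0\quad\Longrightarrow\quad
 \text{every $n+s_i$ is divisible by a prime $p\le y$.}
\end{equation}

\subsection{An independent model}

Let $\E$ denote the mean over $n\bmod P_0P_*$. By the Chinese remainder
theorem, the vectors $\sigma$ and $\xi$ are independent under $\E$, and
$\E K=kV_0$.

Let $\E_*$ denote expectation when the $\xi_{i,p}$ are instead mutually
independent, each being $1$ with probability
\[
 \pi_p=\frac{g(p)}{1+g(p)}=\frac1{p-k+1}\le\frac2p.
\]
Write $\mathcal N$ for the event that $\sum_i\xi_{i,p}\le1$ for every
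$p\mid P_*$.

\begin{lemma}[Comparison with the model]\label{lem:model}
Under $\E_*$, the products $\prod_i\psi_{i,d_i}$ belonging to distinct
tuples of divisors of $P_*$ are orthogonal, and their second moments are
$\prod_ig(d_i)$. Every nonnegative function $\Psi$ of $\xi$ satisfies
\begin{equation}\label{eq:compare}
 \E_*(\Psi\ind_{\mathcal N})\le\E\Psi\le2\E_*\Psi.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from independence and the identities
\[
 \E_*\psi_{i,p}=-\pi_p+(1-\pi_p)g(p)=0,\qquad
 \E_*\psi_{i,p}^2=\pi_p+(1-\pi_p)g(p)^2=g(p).
\]
The shifts are distinct modulo each $p\mid P_*$. Under $\E$, the vector
$(\xi_{i,p})_{i\le k}$ therefore equals each of the $k$ unit vectors with
probability $1/p$, and is otherwise zero. In the model conditioned on
$\mathcal N$, each unit vector has probability $g(p)/(1+kg(p))=1/p$ as
well. In both cases different primes are independent. Thus
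$\E\Psi=\E_*(\Psi\ind_{\mathcal N})/\E_*\ind_{\mathcal N}$. Since
$1-\E_*\ind_{\mathcal N}\le k^2\sum_p\pi_p^2\ll k^2/z=o(1)$, we obtain
\eqref{eq:compare}.
\end{proof}

To majorize $R$ and the $R_i$, put
\[
 \psi^+_{i,d}=\prod_{p\mid d}\bigl(g(p)+(1+g(p))\xi_{i,p}\bigr),\qquad
 R^+=\sum_{\bm d\in\cD_k}\prod_{i=1}^k\psi^+_{i,d_i}.
\]
Then $|R|\le R^+$ and $|R_i|\le R^+$. The same holds term by term when
all three expressions are multiplied out.

\begin{lemma}[Upper bounds for the weight]\label{lem:crude}
We have $\E(R^+)^2\le x^{4U}$. If $|n|\le e^x$ and no $n+s_i$ is zero, then
$R(n)^2\le e^{6U\ell^2}$.
\end{lemma}

\begin{proof}
Group the tuples according to the set $J=\{i:d_i>1\}$. There are at most
$(k+1)^{U/2}$ such sets, and
\[
 R^+\le\sum_{|J|\le U/2}\prod_{i\in J}f_i^+,\qquad
 f_i^+=\sum_{d\mid P_*}\psi^+_{i,d}=\Pi\prod_{p\mid P_*}(1+\xi_{i,p}).
\]
In the model the $f_i^+$ are independent, and
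$\E_*(f_i^+)^2=\Pi^2\prod_p(1+3\pi_p)\le\Pi^5\le x^5$. Minkowski's
inequality and \eqref{eq:compare} give
\[
 \E(R^+)^2\le2\bigl((k+1)x^{5/2}\bigr)^U\le x^{4U}.
\]

For the second assertion, note that $|\psi_{i,d}(n)|=g(d/d')$ with
$d'=(d,n+s_i)$. The nonzero integer $n+s_i$ has at most $x-1$ prime
factors exceeding $z$. As $d$ runs through $\cD$, the divisor $d'$ thus
takes at most $x^{5\ell}$ values, and
$\sum_{d\in\cD}|\psi_{i,d}(n)|\le x^{5\ell}\Pi$. The same grouping now
yields $R(n)^2\le((k+1)x^{5\ell+1})^U\le e^{6U\ell^2}$.
\end{proof}

\subsection{The uncovered shifts}

The next lemma is the step that determines the constant $1/2$.

\begin{lemma}[Few survivors]\label{lem:survivors}
Fix $\sigma\in\{0,1\}^k$ with $K\le(1+2/\ell)kV_0$. Averaging over $\xi$
alone, we have
\[
 \E\Biggl(R^2-\sum_{i=1}^k\sigma_iR_i^2\Biggr)\ge\frac12.
\]
\end{lemma}

\begin{proof}
We compare $R$ with the untruncated product
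\[
 W=\prod_{i:\,\sigma_i=1}f_i,\qquad
 f_i=\sum_{d\in\cD\cup\{1\}}\alpha(d)\psi_{i,d}.
\]
Put $A_\beta=\sum_{d\in\cD\cup\{1\}}\alpha(d)^2g(d)d^\beta$ and
$A=A_0\ge1$. By Lemma~\ref{lem:model}, $\E_*W^2=A^K$.

\medskip\noindent\textit{The effect of the cutoff.}
Take $\beta=\ell^3/x$. For $1\le d\le y$ we have $\beta\log d\le1/\ell$,
and so $d^\beta-1\le\beta e^{1/\ell}\log d$. By \eqref{eq:alpha},
$A_\beta\le A+\beta e^{1/\ell}/\Lambda$. The difference $W-R$ consists of
the terms of $W$ with $\prod d_i>D$. Orthogonality and Rankin's trick
therefore give
\[
 \E_*(W-R)^2\le D^{-\beta}A_\beta^K
 \le A^K\exp\Bigl(-\beta\Bigl(\log D-\frac{e^{1/\ell}K}{\Lambda}\Bigr)\Bigr).
\]
By \eqref{eq:V}, Lemma~\ref{lem:divisor} and the inequality
$2\lambda\le\ell$,
\[
 \frac{e^{1/\ell}K}{\Lambda}
 \le\frac{(1+4/\ell)\lambda x}{2\lambda+\frac12\log\ell}
 \le\frac x2\cdot\frac{1+4/\ell}{1+(\log\ell)/(2\ell)}
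 \le\frac x2-\frac{2x}\ell=\log D-\frac x\ell
\]
for large $x$. Hence
\begin{equation}\label{eq:tail}
 \E_*(W-R)^2\le e^{-\ell^2}A^K.
\end{equation}

\medskip\noindent\textit{The negative terms.}
Suppose that $\sigma_i=1$, and let $\mathcal Z_i$ be the event that
$\xi_{i,p}=0$ for all $p\mid P_*$. In the model, this event has
probability $1/\Pi$ and is independent of $R_i$. On $\mathcal Z_i$ we
have $R=R_i$, and also $W=0$, since $f_i=0$ by \eqref{eq:alpha}. Thus
\[
 \E_*R_i^2=\Pi\,\E_*\bigl((R-W)^2\ind_{\mathcal Z_i}\bigr)
 \le xe^{-\ell^2}A^K.
\]
By \eqref{eq:compare},
\begin{equation}\label{eq:negative}
 \sum_{i=1}^k\sigma_i\E R_i^2\le2kxe^{-\ell^2}A^K=o(A^K).
\end{equation}

\medskip\noindent\textit{The positive term.}
For $p\mid P_*$, write $f_i=f'+\psi_{i,p}f''$, where $f'$ collects the
terms with $p\nmid d$. Neither $f'$ nor $f''$ involves $\xi_{i,p}$.
Orthogonality gives $\E_*(f')^2\le A$ and, since $|\alpha|\le1$, also
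$\E_*(f'')^2\le\Pi\le x$. Consequently,
\[
 \E_*(f_i^2\xi_{i,p})=\pi_p\E_*(f'-f'')^2\le\frac{8xA}p.
\]
For an index with $\sigma_i=0$ we use $\E_*\xi_{i,p}\le2/p$ instead. By
independence,
\[
 \E_*\bigl(W^2(1-\ind_{\mathcal N})\bigr)
 \le\sum_{p\mid P_*}\sum_{i<j}\E_*(W^2\xi_{i,p}\xi_{j,p})
 \ll\frac{k^2x^2}zA^K=o(A^K).
\]
So $\E_*(W^2\ind_{\mathcal N})=(1-o(1))A^K$. Combining this with
\eqref{eq:tail}, the triangle inequality in $L^2$ and
\eqref{eq:compare}, we find
\[
 \E R^2\ge\E_*(R^2\ind_{\mathcal N})\ge(1-o(1))A^K.
\]
The lemma follows from \eqref{eq:negative} and $A\ge1$.
\end{proof}

\subsection{The mean of the weight and finite averages}

\begin{lemma}[The mean of the weight]\label{lem:mean}
We have $\E F\ge e^{-h}$.
\end{lemma}

\begin{proof}
We condition on $\sigma$, which is independent of $\xi$. Put
$\rho=(1-(1+1/\ell)V_0)^h$, so that $\rho\ge(4/5)^h$ by \eqref{eq:V}.

By Markov's inequality, the event $K\le(1+1/\ell)kV_0$ has probability at
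least $1/(2\ell)$. On it, $(1-K/k)^h\ge\rho$. By
Lemma~\ref{lem:survivors}, this event contributes at least
$\rho/(4\ell)$ to $\E F$, and the other $\sigma$ with
$K\le(1+2/\ell)kV_0$ make a nonnegative contribution.

If $K>(1+2/\ell)kV_0$, then
\[
 \Bigl(1-\frac Kk\Bigr)^h\le\rho\Bigl(1-\frac{V_0}\ell\Bigr)^h
 \le\rho e^{-cU\ell^2}
\]
for an absolute constant $c>0$, because $V_0\gg1/\ell$ and
$h\ge U\ell^4$. By Lemma~\ref{lem:crude}, the conditional mean of the
second factor in \eqref{eq:F} is always at least $-kx^{4U}$, and
$kx^{4U}=e^{O(U\ell)}$. Therefore
\[
 \E F\ge\rho\Bigl(\frac1{4\ell}-kx^{4U}e^{-cU\ell^2}\Bigr)
 \ge\frac{\rho}{8\ell}\ge e^{-h}.\qedhere
\]
\end{proof}

Let $\mathcal I$ be the set of integers $n\equiv r\pmod Q$ in
$[e^x/2,3e^x/4]$, and put $T=e^x/4$.

\begin{lemma}[Passing to the interval]\label{lem:finite}
We have $|F(n)|\le e^hD^2$ for every integer $n$, and
\[
 \sum_{n\in\mathcal I}F(n)\ge(1-o(1))\frac TQe^{-h}.
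\]
\end{lemma}

\begin{proof}
Multiply out \eqref{eq:F} without collecting terms. This gives
\[
 F=\sum_\nu c_\nu M_\nu\prod_{i\in J_\nu}\sigma_i,
 \qquad |J_\nu|\le h+U+1\le2h,
\]
where $M_\nu$ is a monomial in the $\xi_{i,p}$ whose primes have product
at most $D^2$. If $M_\nu$ contains both $\xi_{i,p}$ and $\xi_{j,p}$ with
$i\ne j$, it vanishes on $\cZ$, and we discard the term. Otherwise
$M_\nu(n)$ is the indicator of one residue class modulo some
$q_\nu\mid P_*$ with $q_\nu\le D^2$, and $\E M_\nu=1/q_\nu$.

The absolute values of the coefficients of $(1-K/k)^h$ add up to $2^h$.
Termwise comparison with $R^+$ and Lemma~\ref{lem:crude} show that
\[
 \sum_\nu\frac{|c_\nu|}{q_\nu}\le2^h(k+1)\E(R^+)^2\le e^h,
 \qquad\text{and so}\qquad
 \sum_\nu|c_\nu|\le e^hD^2.
\]
This proves the first assertion.

Apply Lemma~\ref{lem:brun} to each term, with $P=P_0$, $q=q_\nu Q$,
$\Omega_p=\{-s_i\bmod p:i\in J_\nu\}$, $\kappa=2h$ and
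$t=\lceil h\ell\rceil$. Summing over $\nu$, we obtain
\[
 \sum_{n\in\mathcal I}F(n)
 =\frac TQ\bigl(\E F+O(e^{h-t})\bigr)+O(e^hD^2z^{2t}).
\]
Here $e^{h-t}=o(e^{-h})$. By \eqref{eq:sizes}, $h\ll x/\ell^5$ and
$t\log z\ll x/\ell^3$, while $\log Q\ll\sqrt x$. Thus
\begin{equation}\label{eq:room}
 e^hD^2z^{2t}\le e^{x-x/\ell}=o\Bigl(\frac TQe^{-h}\Bigr).
\end{equation}
It remains to insert Lemma~\ref{lem:mean}.
\end{proof}

\begin{proof}[Completion of the proof of Lemma~\ref{lem:translate}]
At most $k(2y+1)$ integers $n$ satisfy $|n+s_i|\le y$ for some $i$. By
Lemma~\ref{lem:finite}, the sum of $|F(n)|$ over these integers is at
most $k(2y+1)e^hD^2\le e^{x-x/\ell}$. In view of \eqref{eq:room}, the sum
of $F(n)$ over the remaining $n\in\mathcal I$ is at least
$Te^{-h}/(2Q)$.

For each remaining $n$, Lemma~\ref{lem:crude} gives
$F(n)\le e^{6U\ell^2}\le e^{h/2}$. If also $F(n)>0$, then by
\eqref{eq:detect} every $|n+s_i|$ exceeds $y$ and has a prime factor at
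most $y$, so it is composite. The number of such $n$ is at least
\[
 \frac{T}{2Q}e^{-3h/2}\ge\frac{e^x}Qe^{-2h}
 \ge\frac{e^x}Q\exp\bigl(-e^{2\lambda}\ell^{10}\bigr).\qedhere
\]
\end{proof}

\section{Proof of the block theorem}\label{sec:block-proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Put $x=\log X$ and
\[
 S=\{j-b:1\le j\le H,\ b\in\cB\cap[0,X]\}.
\]
If this set is empty, replace it by $\{0\}$. By \eqref{eq:lambda}, we have
$1\le|S|\le\lambda x$ and $H\le\lambda x\le X/4$. In particular,
$S\subseteq[-X,X]$.

Lemma~\ref{lem:translate}, with $Q=1$, supplies at least
$X\exp(-e^{2\lambda}\ell^{10})$ integers $N\in[X/2,3X/4]$ such that
$N+s$ is not prime for any $s\in S$. For these $N$ and $1\le j\le H$, the
integer $N+j$ lies in $[X/2,X]$. If $b\in\cB$ and $b\le X$, then $N+j-b$
is not prime, and if $b>X$ it is negative. Hence $N+j\notin\PP+\cB$.
Finally, \eqref{eq:lambda} gives $e^{2\lambda}\ell^{10}\le x\ell^{-4}$,
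which is the last inequality of the theorem.
\end{proof}

\section{Additive complements and Romanoff numbers}\label{sec:complements}

\subsection{Additive complements}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
Take $X\ge X_*$ so large that the right-hand side of
\eqref{eq:lower-theta} is at least $1$, and suppose that
\eqref{eq:lower-theta} fails. Then Theorem~\ref{thm:block} applies with
$H=1$ and $2\lambda\le\theta\log_2X-14\log_3X$. It gives at least
\[
 X\exp\bigl(-e^{2\lambda}(\log_2X)^{10}\bigr)
 \ge X\exp\bigl(-(\log X)^\theta(\log_2X)^{-4}\bigr)
\]
integers in $[X/2,X]\setminus(\PP+\cB)$, contrary to the hypothesis. An
asymptotic complement satisfies that hypothesis with $\theta=1$ for all
large $X$, and \eqref{eq:lower} follows.
\end{proof}

\begin{remark}\label{rem:cramer}
Suppose that the gap following a prime $p$ were $o((\log p)^2)$, and put
$X_j=2^{2^j}$. There would be integers $g_j=o(4^j)$ such that $[m,m+g_j]$
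contains a prime whenever $1\le m\le X_{j+1}$. For large $j$, every
$n\in(X_j,X_{j+1}]$ would then be a prime plus an integer in
$[X_j-g_j,X_j]$. The union of these intervals would be a complement with
$B(X)=o((\log X)^2)$. Excluding such complements is therefore at least as
hard as finding infinitely many prime gaps of Cram\'er's order.
\end{remark}

\subsection{Sieving with primes of large index}

From now on $a\ge2$ is fixed and $x$ is large in terms of $a$. For
$p\nmid a$, let $\Gamma_p$ be the subgroup of $\mathbb F_p^\times$
generated by $a$. Write $d_p$ for its order and $\iota_p=(p-1)/d_p$ for
its index. Put
\[
 \begin{gathered}
 \cQ=\{p:x^{1/8}<p\le x^{1/4},\ \iota_p\ge2\},\qquad
 Q=\prod_{p\in\cQ}p,\\
 \Theta=\sum_{p\in\cQ}\frac{\iota_p}{p\log\iota_p},\qquad
 M=\Bigl\lfloor\frac x{\log a}\Bigr\rfloor,\qquad \delta=\frac1{200}.
 \end{gathered}
\]
By Mertens' theorem, $\varphi(Q)/Q\ge1/3$. An average class modulo $Q$
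thus leaves a positive proportion of the shifts $j-a^m$ uncovered. The
next lemma finds a much better class when $\Theta$ is large.

\begin{lemma}[A good residue class]\label{lem:cover}
Suppose that $\Theta\ge1$, and let $H\ge\ell$ be an integer. There is a
class $r\bmod Q$ for which the number of pairs $(j,m)$ with
\[
 1\le j\le H,\qquad 1\le m\le M,\qquad (r+j-a^m,Q)=1
\]
is at most
\[
 HM\Bigl(\exp\Bigl(-\frac{\delta\ell\Theta}{4H}\Bigr)+O(x^{-1/50})\Bigr).
\]
\end{lemma}

\begin{proof}
For $p\in\cQ$, define
\[
 t_p=1+\Bigl\lfloor\frac{\delta\ell}{\log\iota_p}\Bigr\rfloor,\qquad
 \cC_p=\{c\in\mathbb F_p:c,c+1,\ldots,c+t_p-1\in\Gamma_p\}.
\]
Then $\delta\ell/\log\iota_p\le t_p\le\ell$. If $t_p=1$, then
$\cC_p=\Gamma_p$. If $t_p\ge2$, then $\iota_p\le x^\delta$ and
$\iota_p^{t_p}\le x^{2\delta}$.

\medskip\noindent\textit{Runs in the subgroup.}
Extend all multiplicative characters modulo $p$ by $\chi(0)=0$. Weil's
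bound \cite[Theorem~11.23]{IK} implies that
\begin{equation}\label{eq:weil}
 \Biggl|\sum_{c\in\mathbb F_p}\prod_{v=0}^{t-1}\chi_v(c+v)\Biggr|
 \le t\sqrt p
\end{equation}
if $t<p$ and the characters $\chi_v$ are not all principal. The indicator
of $\Gamma_p$ is the average of the $\iota_p$ characters that are trivial
on $\Gamma_p$. Expanding the indicator of $\cC_p$ in this way, we obtain
for $t_p\ge2$ that
\begin{equation}\label{eq:runs}
 |\cC_p|\ge\frac{p-t_p}{\iota_p^{t_p}}-t_p\sqrt p
 \ge\frac12px^{-2\delta}.
\end{equation}
So $\cC_p$ is nonempty for every $p\in\cQ$, and we may define
\[
 w_p(m)=\frac{\#\{0\le u<t_p:a^m-u\in\cC_p\}}{|\cC_p|}.
\]

This function has period $d_p$. For $\theta\in d_p^{-1}\cZ/\cZ$, choose a
character $\chi$ modulo $p$ with $\chi(a)=e^{-2\pi i\theta}$. Since
$\cC_p+u\subseteq\Gamma_p$ for $0\le u<t_p$, the Fourier coefficients of
$w_p$ are
\[
 \widehat w_p(\theta)=\frac1{d_p}\sum_{m\bmod d_p}w_p(m)e^{-2\pi i\theta m}
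 =\frac1{d_p|\cC_p|}\sum_{u=0}^{t_p-1}\sum_{c\in\cC_p}\chi(c+u).
\]
In particular, the mean of $w_p$ is $t_p/d_p$. Put
$w_p^\circ=w_p-t_p/d_p$. If $t_p=1$, then $w_p^\circ=0$.

Suppose that $t_p\ge2$ and $\theta\ne0$. Then $\chi$ is nontrivial on
$\Gamma_p$. When the indicator of $\cC_p$ is expanded, the character
evaluated at $c+u$ is thus nonprincipal in every term, and
\eqref{eq:weil} bounds the inner sum by $t_p\sqrt p$. Using
\eqref{eq:runs} and $d_p\ge\frac12px^{-\delta}$, we get
\begin{equation}\label{eq:fourier}
 |\widehat w_p(\theta)|\le\frac{x^{4\delta}}{p^{3/2}}\quad(\theta\ne0),
 \qquad |w_p^\circ(m)|\le\frac{x^{3\delta}}p.
\end{equation}
The second estimate holds because $0\le w_p\le t_p/|\cC_p|$. Both are
trivially true for $t_p=1$.

\medskip\noindent\textit{Most exponents receive a large weight.}
Let $p,p'\in\cQ$, possibly equal. The functions $w_p^\circ$ and
$w_{p'}^\circ$ have at most $(p-1,p'-1)$ frequencies in common, and their
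product has period $d_pd_{p'}<pp'$. Splitting $[1,M]$ into complete
periods and a remainder, we deduce from \eqref{eq:fourier} that
\[
 \frac1M\sum_{m=1}^Mw_p^\circ(m)w_{p'}^\circ(m)
 \ll\frac{x^{8\delta}(p-1,p'-1)}{(pp')^{3/2}}+\frac{x^{6\delta}}M.
\]
Moreover,
\[
 \sum_{p,p'\in\cQ}\frac{(p-1,p'-1)}{(pp')^{3/2}}
 \le x^{-1/16}\sum_{n,n'\ge1}\frac{(n,n')}{(nn')^{5/4}}
 \le x^{-1/16}\zeta(3/2)\zeta(5/4)^2.
\]
As $|\cQ|\le x^{1/4}$ and $M\gg x$, it follows that
\[
 \frac1M\sum_{m=1}^M\Biggl(\sum_{p\in\cQ}w_p^\circ(m)\Biggr)^2
 \ll x^{8\delta-1/16}+x^{6\delta-1/2}\ll x^{-1/50}.
\]
On the other hand, $\sum_{p\in\cQ}t_p/d_p\ge\delta\ell\Theta\ge1$. By
Chebyshev's inequality, all but $O(Mx^{-1/50})$ exponents $m\le M$ satisfy
\begin{equation}\label{eq:typical}
 \sum_{p\in\cQ}w_p(m)\ge\frac12\delta\ell\Theta.
\end{equation}

\medskip\noindent\textit{The choice of $r$.}
For every $p\in\cQ$, choose $c_p\in\cC_p$ and $v_p\in\{-H+1,\ldots,H\}$
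uniformly at random, all choices being independent. Define $r\bmod Q$ by
$r\equiv c_p-v_p\pmod p$.

Fix a pair $(j,m)$. For each $0\le u<t_p$ with $a^m-u\in\cC_p$, consider
the event
\[
 c_p=a^m-u,\qquad v_p=j-u.
\]
Since $t_p\le H$, it has probability $1/(2H|\cC_p|)$. These events are
disjoint, and each implies $p\mid r+j-a^m$. Thus $p$ divides $r+j-a^m$
with probability at least $w_p(m)/(2H)$. If $m$ satisfies
\eqref{eq:typical}, the probability that $(r+j-a^m,Q)=1$ is at most
\[
 \prod_{p\in\cQ}\Bigl(1-\frac{w_p(m)}{2H}\Bigr)
 \le\exp\Bigl(-\frac{\delta\ell\Theta}{4H}\Bigr).
\]
The expected number of uncovered pairs therefore obeys the stated bound,
and so does their number for some $r$.
\end{proof}

\subsection{The supply of primes of large index}

\begin{lemma}\label{lem:index}
We have $\Theta\gg\log\log\ell$. If \textup{(Z)} holds, then
$\Theta\gg\log\ell$.
\end{lemma}

\begin{proof}
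Put $I=\ell^{1/10}$ in the first case and $I=x^{\eta/100}$ in the second.
It suffices to show that $\Theta\gg\log\log I$. For an integer
$2\le q\le I$, let
\[
 \KK_q=\mathbb Q\bigl(e^{2\pi i/(12q)},a^{1/q}\bigr).
\]
This field is Galois over $\mathbb Q$, has degree $n_q\le12q\varphi(q)$,
and is unramified at all $p\nmid6aq$. By \cite[Proposition~6]{Serre}, the
root discriminant of a Galois field is at most its degree times the
product of the ramified primes. The absolute discriminant $\Delta_q$ of
$\KK_q$ thus satisfies
\begin{equation}\label{eq:disc}
 \Delta_q^{1/n_q}\le6aq\,n_q\ll q^3.
\end{equation}
Every $p>x^{1/8}$ exceeds $6aq$. If such a prime splits completely in
$\KK_q$, then $p\equiv1\pmod q$ and $a$ is a $q$th power modulo $p$, so
$q\mid\iota_p$.

Let $\pi_q(Y)$ count the primes up to $Y$ that split completely in
$\KK_q$. We claim that
\begin{equation}\label{eq:split}
 \pi_q(2Y)-\pi_q(Y)\gg\frac{Y}{n_q\log Y}
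 \qquad(2\le q\le I,\ x^{1/8}\le Y\le x^{1/4}).
\end{equation}

\medskip\noindent\textit{The unconditional range.}
Lagarias and Odlyzko~\cite[Theorem~1.3]{LO} proved that if
$\log Y\ge10n_q(\log\Delta_q)^2$, then
\[
 \Bigl|\pi_q(Y)-\frac{\operatorname{Li}(Y)}{n_q}\Bigr|
 \le\frac{\operatorname{Li}(Y^{\beta_0})}{n_q}
 +O\Bigl(Y\exp\bigl(-c\sqrt{(\log Y)/n_q}\bigr)\Bigr).
\]
Here $c>0$ is absolute, and the first term on the right occurs only if
$\zeta_{\KK_q}$ has an exceptional real zero $\beta_0$. For a Galois
field, Stark's bound (\cite{Stark}; see \cite[Theorem~1.4]{LO}) gives
\[
 1-\beta_0\gg\min\bigl\{(\log\Delta_q)^{-1},\Delta_q^{-1/n_q}\bigr\}.
\]
For $q\le\ell^{1/10}$ we have $n_q\ll\ell^{1/5}$. By \eqref{eq:disc},
$\log\Delta_q\ll\ell^{1/5}\log\ell$ and $1-\beta_0\gg\ell^{-3/10}$. Since
$\log Y\asymp\ell$, the theorem applies at $Y$ and $2Y$, with total error
$O(Y\exp(-\ell^{1/3}))$. This proves \eqref{eq:split} in the first case.

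\medskip\noindent\textit{The range under \textup{(Z)}.}
The field $\KK_q$ is abelian over the cyclotomic field
$\mathbb Q(e^{2\pi i/(12q)})$. By class field theory, $\zeta_{\KK_q}$ is a
product of finite-order Hecke $L$-functions of that field, so it has no
zero with real part greater than $1-\eta$.

Fix a smooth nonzero function $f\ge0$ with compact support in $(1,2)$, and
let $\widetilde f$ be its Mellin transform. The explicit formula reads
\[
 \sum_{\mathfrak p}\sum_{m\ge1}(\log N\mathfrak p)\,
 f\Bigl(\frac{N\mathfrak p^m}Y\Bigr)
 =\widetilde f(1)Y-\sum_\varrho\widetilde f(\varrho)Y^\varrho
 +O(\log\Delta_q+n_q),
\]
where $\mathfrak p$ runs over the prime ideals of $\KK_q$ and $\varrho$
over the nontrivial zeros of $\zeta_{\KK_q}$. The number of zeros with
$|\operatorname{Im}\varrho-\tau|\le1$ is
$O(\log\Delta_q+n_q\log(|\tau|+2))$ by \cite[Lemma~5.4]{LO}. Since
$\widetilde f$ decays rapidly in the critical strip, the right-hand side
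is $\widetilde f(1)Y+O(q^3Y^{1-\eta})$. The error is $o(Y)$ for
$q\le x^{\eta/100}$.

On the left, the terms in which $N\mathfrak p^m$ is not prime contribute
$O(n_q\sqrt Y)=o(Y)$. The other terms come from completely split primes
in $(Y,2Y)$, each of which contributes $O(n_q\log Y)$. This proves
\eqref{eq:split} in the second case.

\medskip\noindent\textit{Summing over the index.}
Adding \eqref{eq:split} over dyadic intervals in $(x^{1/8},x^{1/4}]$ gives
\[
 \sum_{\substack{p\in\cQ\\q\mid\iota_p}}\frac1p\gg\frac1{q\varphi(q)}
 \qquad(2\le q\le I).
\]
For $n\ge2$, separate the divisors $q\le n^{1/4}$ and use
$\sum_{q\mid n}\varphi(q)=n$. This yields
\[
 \sum_{\substack{q\mid n\\q\ge2}}\frac{\varphi(q)}{\log q}
 \le\frac{\sqrt n}{\log2}+\frac{4n}{\log n}\ll\frac n{\log n}.
\]
Taking $n=\iota_p$, we conclude that
\[
 \Theta\gg\sum_{2\le q\le I}\frac{\varphi(q)}{\log q}
 \sum_{\substack{p\in\cQ\\q\mid\iota_p}}\frac1p
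 \gg\sum_{2\le q\le I}\frac1{q\log q}\gg\log\log I.\qedhere
\]
\end{proof}

\subsection{Gaps between Romanoff numbers}

\begin{proof}[Proof of Theorems~\ref{thm:romanoff}
and~\ref{thm:romanoff-Z}]
Let $x=\log X$. By Lemma~\ref{lem:index}, there is a constant $c>0$ such
that $\Theta\ge\Theta_0$, where $\Theta_0=c\log_4X$ unconditionally and
$\Theta_0=c\log_3X$ under (Z). Put
\[
 H=\Bigl\lfloor\frac{\delta\ell\,\Theta_0}{4\log\Theta_0}\Bigr\rfloor.
\]
Since $\ell=\log_2X$, both theorems follow once we show that
$G_{\cR_a}(X)\ge H$.

For large $X$ we have $\ell\le H\le\ell^2$. Take the class $r\bmod Q$
from Lemma~\ref{lem:cover}, and let
\[
 S=\{0\}\cup\{j-a^m:1\le j\le H,\ 1\le m\le M,\ (r+j-a^m,Q)=1\}.
\]
Then $S\subseteq[-X,X]$, and
\[
 |S|\le1+HM\Bigl(\frac1{\Theta_0}+O(x^{-1/50})\Bigr)
 \ll\frac{x\ell}{\log\Theta_0}=o(x\ell).
\]
As $\varphi(Q)/Q\ge1/3$, Lemma~\ref{lem:translate} applies with
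$\lambda=\ell/4$. It gives $X^{1-o(1)}$ integers $N\equiv r\pmod Q$ in
$[X/2,3X/4]$ such that no $N+s$ with $s\in S$ is prime.

Discard those $N$ for which $N+j-a^m\in\cQ$ for some $1\le j\le H$ and
$1\le m\le M$. There are at most $HMx^{1/4}$ of them, so some $N$
remains. Let $1\le j\le H$ and $m\ge1$. If $m>M$, then $N+j-a^m<0$. If
$m\le M$, then either $j-a^m\in S$, or $N+j-a^m$ is divisible by a prime
of $\cQ$ and differs from that prime. In no case is $N+j-a^m$ prime. Thus
$\{N+1,\ldots,N+H\}\subseteq[1,X]\setminus\cR_a$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EP32}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#32},
\url{https://www.erdosproblems.com/32}.

\bibitem{Erdos50}
P.~Erd\H{o}s, \emph{On integers of the form $2^k+p$ and some related
problems}, Summa Brasil. Math. \textbf{2} (1950), 113--123.

\bibitem{Erdos54}
P.~Erd\H{o}s, \emph{Some results on additive number theory},
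Proc. Amer. Math. Soc. \textbf{5} (1954), 847--853.

\bibitem{Hooley}
C.~Hooley, \emph{On Artin's conjecture},
J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{LO}
J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the
Chebotarev density theorem}, in: Algebraic Number Fields (Durham, 1975),
Academic Press, London, 1977, 409--464.

\bibitem{LG}
OpenAI, \emph{Improved long gaps between primes}, preprint, 2026.

\bibitem{PD}
OpenAI, \emph{Positive lower density of large prime gaps}, preprint,
25 September 2026, \url{https://github.com/openai/math}.

\bibitem{PR}
OpenAI, \emph{Primitive roots for every admissible integer base},
preprint, 4 October 2026, \url{https://github.com/openai/math}.

\bibitem{R2}
A.~Radomskii, \emph{Large gaps between Romanoff numbers},
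arXiv:2609.38408.

\bibitem{R1}
A.~Radomskii, \emph{Additive complements to the primes and large gaps
between Romanoff numbers}, arXiv:2610.14127.

\bibitem{Romanoff}
N.~P. Romanoff, \emph{\"Uber einige S\"atze der additiven Zahlentheorie},
Math. Ann. \textbf{109} (1934), 668--678.

\bibitem{Ruzsa}
I.~Z. Ruzsa, \emph{On the additive completion of primes},
Acta Arith. \textbf{86} (1998), 269--275.

\bibitem{Serre}
J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de
Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{Stark}
H.~M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem},
Invent. Math. \textbf{23} (1974), 135--152.

\end{thebibliography}
\end{document}
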